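\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\K{\mathcal{K}}
\def\F{\mathsf{F}}
\def\et{\mathbb{E}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}

\title{Rigid bricks, two-cycles and balanced polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that a finite dimensional algebra has only finitely many bricks if none of them has self-extensions. We prove this, for any number of simple modules, in two opposite cases: when extensions between orthogonal bricks never go both ways, and when they always do. The second case is deduced from Demonet's lattice point conjecture, which we prove for algebras whose mutation polygons have two sides of equal length.
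\end{abstract}

\maketitle

\section*{Introduction and main results}

We study the \emph{rigid-brick conjecture}, which predicts that an algebra is brick-finite if all, or all but finitely many, of its bricks are rigid; see \cite{MP2,MP3}. It is a special case of the second brick-Brauer--Thrall conjecture. We do not settle it in general. We prove it for two classes of algebras in which all bricks are rigid, modelled on path algebras and on preprojective algebras of Dynkin type, respectively.

Throughout, $A$ is a finite dimensional algebra over an algebraically closed field, with $n$ simple modules, and $\md A$ is the category of finite dimensional $A$-modules. A module is a \emph{brick} if its endomorphism ring is a division ring, and $A$ is \emph{brick-finite} if there are finitely many bricks up to isomorphism. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. Two modules are \emph{orthogonal} if there are no non-zero maps between them in either direction, and a \emph{semibrick} is a set of pairwise orthogonal bricks.

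The algebra $A$ is \emph{$E$-finite} if each element of $K_0(\proj A)$ is the class of a two-term presilting complex. Demonet's lattice point conjecture \cite[Question 3.49]{D} asserts that $E$-finite algebras are brick-finite.

The closest earlier results are due to Mousavand and Paquette. They showed that if all bricks satisfy the stronger condition of $\tau$-rigidity, then all indecomposable modules are bricks \cite{MP1}. They also showed that a brick-infinite algebra has infinitely many bricks which are not $\tau$-rigid \cite{MP2}. For rigid bricks they obtained the following.

\begin{theorem}[{\cite[Theorem A and Corollary E]{MP3}}]\label{thm:mp}
If $A$ is not $E$-finite, then it has infinitely many bricks of the same dimension. In particular, if all but finitely many bricks are rigid, then $A$ is $E$-finite.
\end{theorem}

Our hypotheses concern the extensions between pairs of orthogonal bricks.

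\begin{definition}
A pair of orthogonal bricks $B,B'$ is a \emph{two-cycle} if both $\Ext^1(B,B')$ and $\Ext^1(B',B)$ are non-zero. It is \emph{one-sided} if exactly one of these spaces is non-zero.
\end{definition}

In the absence of two-cycles, we get more than the conjecture asks for.

\begin{theorem}\label{thm:one}
Assume that all bricks in $\md A$ are rigid and that there are no two-cycles. Then every indecomposable module is a brick, and $A$ is representation-finite.
\end{theorem}

This is a case of the next theorem, which determines exactly which two-cycles may be allowed.

\begin{theorem}\label{thm:yoneda}
The following are equivalent.
\begin{itemize}
\item[(a)] Every indecomposable module in $\md A$ is a brick.
\item[(b)] All bricks are rigid, and for each semibrick $\{I,B_1,\dots,B_r\}$ the Yoneda product
$$\bigoplus_{j=1}^r\Ext^1(B_j,I)\otimes\Ext^1(I,B_j)\longrightarrow\Ext^2(I,I)$$
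is injective.
\end{itemize}
When these conditions hold, $A$ is representation-finite.
\end{theorem}

For the opposite case we use mutation. The two-term silting complexes which contain $n-2$ given indecomposable summands form a \emph{polygon}, and two ascending paths, its \emph{sides}, start at its least element. We call $A$ \emph{balanced} if the two sides of each polygon have the same length, which may be infinite; see Definition~\ref{def:bal}. The next result makes no assumption on self-extensions.

\begin{theorem}\label{thm:bal}
If $A$ is balanced and $E$-finite, then $A$ is brick-finite. Hence a balanced algebra which is not brick-finite has infinitely many bricks of the same dimension.
\end{theorem}

\begin{corollary}\label{cor:sym}
Assume that all bricks in $\md A$ are rigid and that there are no one-sided pairs. Then $A$ is brick-finite.
\end{corollary}

Two things are left open: the case where one-sided pairs occur and the Yoneda product above fails to be injective, and the case where finitely many bricks are not rigid, unless $A$ is balanced.

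Section 1 describes the shortest indecomposable modules which are not bricks. In Section 2 we connect presilting objects over an $E$-finite algebra by chains of compatible ones. Section 3 applies this to polygons, and the main results are deduced in Section 4.

\section{Indecomposable non-bricks of minimal length}

Ringel \cite{R2} showed that in a hereditary length category, an indecomposable non-brick gives rise to a brick with self-extensions. We start from his choice of an endomorphism with minimal image. In place of heredity, we use that the module itself has minimal length.

Recall from \cite{R1} that for a semibrick $\mathcal S$, the category $\Filt\mathcal S$ of modules filtered by members of $\mathcal S$ is closed under kernels, cokernels and extensions, and that its simple objects are the members of $\mathcal S$.

The first two lemmas are standard.

\begin{lemma}\label{lem:ind}
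Let $0\to Y\to Z\to X\to 0$ be a non-split exact sequence, where $X$ and $Y$ are indecomposable and $\Hom(Y,X)=0$. Then $Z$ is indecomposable.
\end{lemma}

\begin{proof}
An idempotent endomorphism $e$ of $Z$ preserves $Y$, so it induces $0$ or $1$ on each of $Y$ and $X$. Replacing $e$ by $1-e$, we may assume that it vanishes on $Y$. If it induced the identity on $X$, it would give a splitting $X\to Z$. Hence $e(Z)\subseteq Y$, and $e=e^2=0$.
\end{proof}

\begin{lemma}\label{lem:dim}
Assume that all bricks are rigid. Then there are finitely many bricks of each dimension, and $\dim\Ext^1(B,B')\leq 1$ for all orthogonal bricks $B,B'$.
\end{lemma}

\begin{proof}
By Voigt's lemma, a rigid module has an open orbit in its module variety, and this gives the first claim. The middle term of a non-zero class in $\Ext^1(B,B')$ is a brick, and two classes have isomorphic middle terms only if they are proportional. Since the field is infinite, the second claim follows.
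\end{proof}

\begin{proposition}\label{prop:min}
Let $M$ have minimal length among the indecomposable modules which are not bricks. Then there are submodules $I\subseteq L\subseteq M$ such that $I$ is a brick and $M/L\cong I$. If $I$ is rigid, then moreover:
\begin{itemize}
\item[(i)] $L$ and $M/I$ are bricks;
\item[(ii)] $H=L/I$ is non-zero and orthogonal to $I$;
\item[(iii)] each indecomposable summand of $H$ is a brick which forms a two-cycle with $I$.
\end{itemize}
\end{proposition}

\begin{proof}
Among the non-zero non-invertible endomorphisms of $M$, choose $f$ with image $I$ of minimal length, and let $L=\ker f$. As $f$ is nilpotent, the image of $f^2$ is shorter than $I$. So $f^2=0$, that is, $I\subseteq L$. By the choice of $f$, every non-zero map $I\to M$ is injective, and every non-zero map $M\to I$ is surjective. In particular $I$ is a brick.

Assume now that $I$ is rigid. Decompose $L$ into indecomposables, and choose a summand $L_1$ such that the component $u\colon I\to L_1$ of the inclusion is non-zero. Since $L_1\subseteq M$, the map $u$ is injective. Since $L_1$ is shorter than $M$, it is a brick. Push out $0\to L\to M\to I\to 0$ along the projection $L\to L_1$, to obtain
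\begin{equation}\label{eq:push}
0\to L_1\to M_1\to I\to 0.
\end{equation}
This sequence does not split, since $L_1$ is not a summand of $M$. As $I$ is rigid, we get $L_1\not\cong I$, so $u$ is not surjective.

For a non-zero map $g\colon L_1\to I$, the composition $ug$ would be a non-zero endomorphism of the brick $L_1$ which is not surjective. Hence $\Hom(L_1,I)=0$, and $M_1$ is indecomposable by Lemma~\ref{lem:ind}. The composition
$$M_1\to I\xrightarrow{u} L_1\to M_1$$
is non-zero and has square zero, so $M_1$ is not a brick. The minimality of $M$ now forces $L_1=L$. Thus $L$ is a brick, and $\Hom(L,I)=0$.

The dual argument, applied to the same $f$ and the sequence $0\to I\to M\to M/I\to 0$, shows that $M/I$ is a brick and that $\Hom(I,M/I)=0$. This proves (i).

The module $H$ is non-zero since $L\not\cong I$. It is a factor of $L$ and a submodule of $M/I$, which gives (ii).

Finally, consider the sequences
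\begin{equation}\label{eq:two}
\zeta\colon\ 0\to I\to L\to H\to 0,\qquad
\eta\colon\ 0\to H\to M/I\to I\to 0.
\end{equation}
Write $H=B_1\oplus\dots\oplus B_r$ with each $B_j$ indecomposable. The $B_j$ are shorter than $M$, and so are bricks. The components $\zeta_j\in\Ext^1(B_j,I)$ and $\eta_j\in\Ext^1(I,B_j)$ are non-zero, since otherwise $B_j$ would be a proper summand of $L$ or of $M/I$. This proves (iii).
\end{proof}

When all bricks are rigid, the middle layer can be described further.

\begin{lemma}\label{lem:semi}
Assume that all bricks are rigid, and keep the notation of the above proof. Then $I,B_1,\dots,B_r$ are pairwise orthogonal, and $\sum_j\zeta_j\eta_j=0$ in $\Ext^2(I,I)$.
\end{lemma}

\begin{proof}
Suppose that $g\colon B_i\to B_j$ is non-zero, with $i\neq j$. By Lemma~\ref{lem:dim}, the class $\zeta_i$ spans $\Ext^1(B_i,I)$, so $\zeta_jg=\lambda\zeta_i$ for a scalar $\lambda$. Let $h\colon B_i\to H$ have component $g$ in $B_j$, component $-\lambda$ in $B_i$, and all other components zero. Then $\zeta h=0$, so $h$ lifts to a non-zero map $B_i\to L$. Composing with the surjection $L\to B_i$ gives a non-zero non-invertible endomorphism of the brick $L$, a contradiction.

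The class $\eta$ is the image of the class of $M$ under $\Ext^1(I,L)\to\Ext^1(I,H)$. It is therefore killed by the connecting map to $\Ext^2(I,I)$, which is multiplication by $\zeta$.
\end{proof}

\begin{remark}
In Proposition~\ref{prop:min}, either $I$ is not rigid, or the brick $M/I$ has $I$ as a factor and $\Ext^1(M/I,I)\neq 0$. In both cases we have found a brick which is not $\tau$-rigid, see \cite[Proposition 1.2]{AIR}. This recovers the result of \cite{MP1} quoted in the introduction.
\end{remark}

\section{Extensions in the two-term category}

Let $\K$ be the full subcategory of $K^b(\proj A)$ given by the complexes concentrated in degrees $-1$ and $0$. It is closed under extensions. For $X,Y$ in $\K$, put
$$\et(X,Y)=\Hom(X,Y[1]),\qquad e(X,Y)=\dim\et(X,Y),$$
and let $[X]=[X^0]-[X^{-1}]\in K_0(\proj A)$. The object $X$ is \emph{presilting} if $\et(X,X)=0$.

The next lemma is the usual observation that presilting objects are general presentations, cf.\ \cite{DF}.

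\begin{lemma}\label{lem:gen}
Let $Z,Z'$ be objects in $\K$ with $[Z]=[Z']$, and assume that $Z'$ is presilting. Then $e(Z',W)\leq e(Z,W)$ and $e(W,Z')\leq e(W,Z)$ for all $W$ in $\K$.
\end{lemma}

\begin{proof}
After adding contractible summands, we may assume that $Z$ and $Z'$ have the same terms $P^{-1}$ and $P^0$. The group $\Aut P^{-1}\times\Aut P^0$ acts on $\Hom(P^{-1},P^0)$. The differential of the orbit map at $Z'$ has cokernel $\et(Z',Z')=0$, so the orbit of $Z'$ is dense. The functions $e(-,W)$ and $e(W,-)$ are constant on orbits and upper semicontinuous, so they attain their minima at $Z'$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $A$ be $E$-finite, and let $V\oplus X$ and $V\oplus Y$ be presilting objects in $\K$. Then there are objects $X=Z_0,Z_1,\dots,Z_s=Y$ in $\K$ such that
\begin{itemize}
\item[(i)] $V\oplus Z_i\oplus Z_{i+1}$ is presilting for $0\leq i<s$;
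\item[(ii)] $[Z_i]=a_i[X]+b_i[Y]$ for non-negative integers $a_i,b_i$, not both zero.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $e(X,Y)+e(Y,X)$. If this number is zero, take $s=1$. Otherwise we may assume by symmetry that there is a triangle
$$Y\to Z\to X\xrightarrow{\delta} Y[1]$$
with $\delta\neq 0$. The object $Z$ is in $\K$, and $\et(V,Z)=0=\et(Z,V)$. In each of the exact sequences
\begin{gather*}
\Hom(X,X)\to\et(X,Y)\to\et(X,Z)\to\et(X,X)=0,\\
\Hom(Y,Y)\to\et(X,Y)\to\et(Z,Y)\to\et(Y,Y)=0,
\end{gather*}
the image of the first map contains $\delta$. Hence $e(X,Z)$ and $e(Z,Y)$ are both smaller than $e(X,Y)$. The exact sequences
\begin{gather*}
0=\et(X,X)\to\et(Z,X)\to\et(Y,X),\\
0=\et(Y,Y)\to\et(Y,Z)\to\et(Y,X)
\end{gather*}
show that $e(Z,X)$ and $e(Y,Z)$ are at most $e(Y,X)$.

Since $A$ is $E$-finite, there is a presilting object $Z'$ with $[Z']=[Z]=[X]+[Y]$. By Lemma~\ref{lem:gen}, the object $V\oplus Z'$ is presilting, and the four inequalities above hold with $Z'$ in place of $Z$. So the induction hypothesis applies to the pairs $(X,Z')$ and $(Z',Y)$, and we join the two resulting chains.
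\end{proof}

\section{Faces and polygons}

We now consider the poset of basic silting objects in $\K$, up to isomorphism, where $T\geq T'$ if $\et(T,T')=0$. A path in its Hasse graph is \emph{ascending} if each vertex is covered by the next. Write $|V|$ for the number of non-isomorphic indecomposable summands of $V$. For a presilting object $V$, the \emph{face} $\F(V)$ consists of the basic silting objects $T$ in $\K$ with $V\in\add T$. Its \emph{rank} is $n-|V|$, and a face of rank two is a \emph{polygon}.

We use the following facts from \cite[Sections 2, 3 and 5]{AIR}; for (F2) see also \cite[Section 4]{DIRRT}.
\begin{itemize}
\item[(F1)] A basic silting object $T$ has $n$ indecomposable summands, and their classes form a basis of $K_0(\proj A)$. Its neighbours in the Hasse graph are its $n$ mutations, each obtained by replacing one summand.
\item[(F2)] Each face $\F(V)$ is a non-empty interval $[T_V^-,T_V^+]$.
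\item[(F3)] If $T<T'$, then the interval $[T,T']$ contains an element which covers $T$ and an element which is covered by $T'$.
\end{itemize}

Each element of a polygon $\F(U)$ has exactly two neighbours in $\F(U)$, by (F1). For an element other than $T_U^-$ and $T_U^+$, one neighbour lies above it and one below it, by (F2) and (F3). Hence there are exactly two maximal ascending paths in $\F(U)$ which start at $T_U^-$, and each of them either ends at $T_U^+$ or is infinite. These are the \emph{sides} of the polygon.

\begin{definition}\label{def:bal}
The algebra $A$ is \emph{balanced} if the two sides of every polygon have the same length in $\mathbb N\cup\{\infty\}$.
\end{definition}

\begin{lemma}\label{lem:bound}
If the ascending paths in $\F(V)$ which start at $T_V^-$ have bounded length, then $\F(V)$ is finite.
\end{lemma}

\begin{proof}
Let $T\in\F(V)$. By (F3), an ascending path which ends strictly below $T$ can be prolonged inside $[T_V^-,T]$. So some ascending path from $T_V^-$ reaches $T$. By (F1), there are only finitely many paths of bounded length starting at $T_V^-$.
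\end{proof}

The argument for the next lemma is the one used by Eriksson \cite{E} for games with the polygon property.

\begin{lemma}\label{lem:conv}
Assume that the two sides of every polygon have the same finite length. If $T_V^-$ and $T_V^+$ lie in the same connected component of the Hasse graph of $\F(V)$, then $\F(V)$ is finite.
\end{lemma}

\begin{proof}
For $m\geq 0$, let $G_m$ be the set of $T\in\F(V)$ from which there is an ascending path of length $m$ to $T_V^+$. We claim that if $T\in G_m$ and $T'\in\F(V)$ covers $T$, then $m\geq 1$ and $T'\in G_{m-1}$.

We prove this by induction on $m$. The case $m=0$ cannot occur, as $T_V^+$ is maximal. Let $m\geq 1$, and choose $T''\in G_{m-1}$ covering $T$. We may assume that $T''\neq T'$. Let $U$ be the sum of the $n-2$ summands common to $T$, $T'$ and $T''$. Then $\F(U)\subseteq\F(V)$. Both neighbours of $T$ in $\F(U)$ lie above it, so $T=T_U^-$. By assumption, there are ascending paths of the same length $\ell$ from $T'$ and from $T''$ to $T_U^+$. Applying the induction hypothesis at each step of the path from $T''$, we get $T_U^+\in G_{m-1-\ell}$. Hence $T'\in G_{m-1}$, and the claim follows.

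The union of the $G_m$ is clearly closed under passing to lower neighbours in $\F(V)$, and by the claim it is closed under passing to upper neighbours. It therefore contains the component of $T_V^+$, so $T_V^-\in G_m$ for some $m$. By the claim, each ascending path in $\F(V)$ starting at $T_V^-$ has length at most $m$. Now apply Lemma~\ref{lem:bound}.
\end{proof}

The connectedness needed here comes from Section 2.

\begin{lemma}\label{lem:conn}
Let $A$ be $E$-finite, and let $\F(V)$ be a face of rank $r\geq 2$. If all faces of rank less than $r$ are finite, then $T_V^-$ and $T_V^+$ lie in the same connected component of the Hasse graph of $\F(V)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the quotient of $K_0(\proj A)$ by the classes of the summands of $V$. By (F1), the indecomposable summands of $T_V^+$ which are not in $\add V$ give a basis of $\Lambda$, and the same holds for $T_V^-$. Since $r\geq 2$, we can choose summands $X$ of $T_V^+$ and $Y$ of $T_V^-$ whose classes in $\Lambda$ are linearly independent.

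Take $Z_0,\dots,Z_s$ as in Proposition~\ref{prop:chain}. By (ii), each $Z_i$ has non-zero class in $\Lambda$, so $Z_i\notin\add V$. Hence $\F(V\oplus Z_i)\subseteq\F(V)$ has rank less than $r$. It is thus a finite interval, and its Hasse graph is connected. By (i) and (F2), any two consecutive ones of these faces meet. The first contains $T_V^+$, and the last contains $T_V^-$.
\end{proof}

\section{Two-cycles and main results}

We begin with the case which needs only Section 1.

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:yoneda}]
If there are no two-cycles, then the domain of the Yoneda product in (b) is zero. So it suffices to prove Theorem~\ref{thm:yoneda}.

Assume that all bricks are rigid and that (a) fails. Proposition~\ref{prop:min} and Lemma~\ref{lem:semi} give a semibrick $\{I,B_1,\dots,B_r\}$ with $r\geq 1$, and a non-zero element $\sum_j\zeta_j\otimes\eta_j$ in the kernel of the Yoneda product. Hence (b) implies (a).

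Assume (a). A non-split self-extension of a brick $B$ is uniserial in $\Filt\{B\}$, so it would be an indecomposable non-brick. Hence all bricks are rigid.

Suppose that the Yoneda product has a non-zero kernel for some semibrick $\mathcal S=\{I,B_1,\dots,B_r\}$. By Lemma~\ref{lem:dim}, after discarding some of the $B_j$, the kernel contains an element $\sum_{j=1}^r\zeta_j\otimes\eta_j$ with $r\geq 1$ and all $\zeta_j$, $\eta_j$ non-zero. Put $H=\bigoplus_jB_j$, and let $0\to I\to L\to H\to 0$ be the extension with components $\zeta_j$. Since $\sum_j\zeta_j\eta_j=0$, the class $(\eta_j)\in\Ext^1(I,H)$ lifts to a non-split extension
$$0\to L\to M\to I\to 0.$$

We work in the abelian category $\Filt\mathcal S$. The only simple subobjects of $H$ are the $B_j$, and none of them lifts to $L$. So $I$ is the only simple subobject of $L$. A simple subobject of $M$ not contained in $L$ would split the displayed sequence. Thus $M$ has a simple socle in $\Filt\mathcal S$, and is indecomposable. It is not a brick, because of the endomorphism $M\to I\to M$. This contradicts (a), so (b) holds.

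Finally, under these conditions there are finitely many indecomposable modules of each dimension, by Lemma~\ref{lem:dim}. By the second Brauer--Thrall theorem \cite{Ba,Bo}, a representation-infinite algebra has infinitely many indecomposable modules of some dimension. So $A$ is representation-finite.
\end{proof}

We turn to the balanced case.

\begin{proof}[Proof of Theorem \ref{thm:bal}]
We show that all faces are finite, by induction on the rank. By (F1), a face of rank at most one has at most two elements.

Let $\F(U)$ be a polygon. If both its sides were infinite, their union would be a connected component of its Hasse graph not containing $T_U^+$. This contradicts Lemma~\ref{lem:conn}. As $A$ is balanced, the two sides have the same finite length, and $\F(U)$ is finite by Lemma~\ref{lem:bound}.

The hypothesis on polygons in Lemma~\ref{lem:conv} is now verified, so Lemmas \ref{lem:conn} and \ref{lem:conv} give the induction step for all higher ranks.

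In particular $\F(0)$ is finite, so $A$ is $\tau$-tilting finite by \cite[Theorem 3.2]{AIR}. This is equivalent to being brick-finite, by \cite[Theorem 4.2]{DIJ}. The last statement follows from Theorem~\ref{thm:mp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
By Theorems \ref{thm:mp} and \ref{thm:bal}, it is enough to show that $A$ is balanced. Let $\F(U)$ be a polygon. By $\tau$-tilting reduction \cite{J}, see also \cite[Section 4]{DIRRT}, there is a basic algebra $C$ with two simple modules and the following two properties. The poset $\F(U)$ is isomorphic to the poset of functorially finite torsion classes in $\md C$, and $\md C$ is equivalent to a subcategory of $\md A$ closed under kernels, cokernels and extensions.

The simple $C$-modules $S_1,S_2$ correspond to orthogonal bricks in $\md A$. By our assumptions and Lemma~\ref{lem:dim}, the quiver of $C$ has no loops, and has either no arrows or exactly one arrow in each direction. In the first case $C$ is semisimple, and both sides have length two.

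In the second case $C$ is a Nakayama algebra. Its bricks are $S_1$, $S_2$ and the two uniserial modules of length two. A torsion class is determined by the bricks it contains, so the torsion classes are those in the two chains
$$0\subsetneq\add S_i\subsetneq\{M\mid\Hom(M,S_j)=0\}\subsetneq\md C,\qquad\{i,j\}=\{1,2\}.$$
They are functorially finite, as $C$ is representation-finite. So both sides have length three.
\end{proof}

We end by comparing the two cases with each other and with what remains.

\begin{example}
A representation-directed algebra satisfies the assumptions of Theorem~\ref{thm:one}, since a self-extension or a two-cycle would give a cycle in its module category.

For the preprojective algebra of a Dynkin quiver we have, by \cite[Lemma 1]{CB},
$$\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(M,N),$$
where $(-,-)$ is an even, positive definite, symmetric form on dimension vectors. So all bricks are rigid, and there are no one-sided pairs. Such an algebra is representation-infinite in general, so the conclusion of Corollary~\ref{cor:sym} cannot be improved to that of Theorem~\ref{thm:one}.
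\end{example}

\begin{example}
Let $A$ be given by the quiver with arrows $1\to 2$, $2\to 3$ and $1\to 3$, where the path of length two is zero. The simple modules $S_1,S_2$ form a one-sided pair. The module $S_2$ forms a two-cycle with the brick of length two supported at $1$ and $3$, and the string $2\to 3\leftarrow 1\to 2$ gives an indecomposable module which is not a brick. So neither Theorem~\ref{thm:yoneda} nor Corollary~\ref{cor:sym} applies, although $A$ is representation-finite.
\end{example}

\end{document}
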